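\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\arcosh}{arcosh}

\begin{document}

\title{The vacuum line element outside a static spheroid of any eccentricity and any redshift}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every spheroid, oblate or prolate, is the intrinsic geometry of an equipotential boundary of a static, axially symmetric, asymptotically flat vacuum space-time. The surface redshift can be given any positive value, and the space-time is then unique. The same holds for every surface of revolution of positive Gauss curvature. No smallness assumption is made. The line element is determined by a convex minimization problem, and it is produced by a thin shell with a flat cavity of exactly the prescribed shape. As the redshift tends to infinity, the mass tends to $\sqrt{A/16\pi}$, where $A$ is the surface area, and the exterior tends to the Schwarzschild solution although the surface keeps its shape. For long spheroids the shape and the mass do not determine the field.
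\end{abstract}

\section{Introduction}\label{sec1}

Weyl \cite{Weyl} showed that a static, axially symmetric vacuum field is described by a harmonic function in an auxiliary Euclidean space. Well-known examples are the solutions of Erez and Rosen \cite{Erez} and of Zipoy and Voorhees \cite{Zipoy,Voorhees}, the latter also known as the $q$-metric \cite{Quevedo}. They are labelled by multipole parameters, which say little about the shape of the source.

Brahma and Sen \cite{BS} proposed a line element labelled instead by the mass $m$ and the linear eccentricity $\eta$ of an oblate spheroid. Guti\'errez-Pi\~neres \cite{GP} found by computer algebra that it does not satisfy the vacuum equations. Exact shells with a flat cavity were studied by McCrea \cite{McCrea}, Babala \cite{Babala}, Katz, Lynden-Bell and Bi\v{c}\'ak \cite{KLB}, and Lima et al.\ \cite{Lima}. In the spheroidal examples one starts from a spheroid in Weyl's auxiliary space. Its true geometry is distorted by the field and cannot be chosen in advance.

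Prescribing the true geometry leads to a boundary value problem. Most work concerns Bartnik's data, the induced metric and the mean curvature. Existence and local uniqueness are known near Euclidean data, near Schwarzschild spheres, and near other non-degenerate solutions \cite{Miao,AH1,AH2,AAEH}. A global result of Anderson \cite{And16} concerns such data up to an undetermined scale factor. Cederbaum, Rinne and Strehlau \cite{CRS} wrote the axially symmetric case as a free boundary problem in Weyl coordinates and studied it numerically. Prescribing the induced metric and the redshift is instead a Dirichlet problem for the Einstein equations, which is not elliptic \cite{And08}. We know of no earlier existence or uniqueness theorem for it that covers non-spherical exteriors at all redshifts.

Here we solve this problem for all axially symmetric shapes of positive curvature and all constant surface redshifts. In particular, we obtain a vacuum field for every value of the eccentricity considered in \cite{BS}. We use the free boundary point of view of \cite{CRS}, together with tools from Jerison's work on the Minkowski problem for capacity \cite{Jerison}. The main new observation is that the Einstein equations become the condition for the minimum of a convex functional. Its convexity comes from the positive curvature of the surface and from Borell's inequality for capacity \cite{Borell}.

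In \textbf{section}~\ref{sec2} we state the results and reduce the field equations to one equation for a function of one variable. In \textbf{section}~\ref{sec3} we solve it, prove uniqueness and find the limit of large redshift. \textbf{Section}~\ref{sec4} discusses the line element and its source, and \textbf{section}~\ref{sec5} concludes. Longer calculations are in the appendices. We put $G=c=1$.

\section{Construction of the line element}\label{sec2}

Let $\Sigma$ be a smooth closed surface of revolution in Euclidean space with positive Gauss curvature. The main example is the spheroid with equatorial semi-axis $a$ and polar semi-axis $b$, for which $\eta=\sqrt{a^2-b^2}$ if $a\ge b$. We parametrize the meridian $(R,Z)$ by arc length $\sigma\in[0,\ell]$ from the north pole:
\begin{equation}
R'=\cos\chi,\qquad Z'=-\sin\chi,\qquad \chi'>0,\qquad \chi(0)=0,\quad\chi(\ell)=\pi .
\end{equation}
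The induced metric is $d\sigma^2+R^2d\phi^2$. The equator is at $\sigma_*$, where $\chi=\pi/2$ and $R=a$. We write $L_0$ for the height of $\Sigma$, $A=2\pi\int R\,d\sigma$ for its area, and $\Omega_0$ for the body it bounds.

Let $\lambda>0$. An \emph{exterior} for $(\Sigma,\lambda)$ is a vacuum space-time $ds^2=N^2dt^2-g$ on $\mathbb R\times M$, where $M$ is $\mathbb R^3$ minus an open ball, with the following properties.
\begin{itemize}
\item $N>0$ and $g$ are independent of $t$, smooth up to $\partial M$, and invariant under rotations about an axis.
\item The space-time is asymptotically flat, with $N\to1$ at infinity.
\item $\partial M$ is isometric to $\Sigma$ by a map that commutes with the rotations, and $N=e^{-\lambda}$ on $\partial M$.
\end{itemize}
The surface redshift is thus $e^\lambda-1$.

\begin{theorem}\label{thm1}
For every $\Sigma$ and every $\lambda>0$ there is exactly one exterior, up to isometry. Its line element is \eqref{metric} below, where $\Omega$ is the minimizer of the functional \eqref{J}.
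\end{theorem}

\begin{theorem}\label{thm2}
The mass $m(\lambda)$ of this exterior is continuous, and
\begin{equation}
\lim_{\lambda\to0}m(\lambda)=0,\qquad \lim_{\lambda\to\infty}m(\lambda)=\sqrt{A/16\pi}.
\end{equation}
As $\lambda\to\infty$, the line element in Weyl's canonical coordinates converges to the Schwarzschild line element of mass $\sqrt{A/16\pi}$, smoothly on compact sets outside the horizon.
\end{theorem}

Let $\Omega$ be a body of revolution in an auxiliary Euclidean space with cylindrical coordinates $(\rho,z,\phi)$. Let $V$ be harmonic outside $\Omega$, equal to $1$ on $\Omega$, and zero at infinity. Then $V\sim C/r$, where $C=C(\Omega)$ is the capacity. Consider
\begin{equation}\label{metric}
ds^2=e^{-2\lambda V}dt^2-e^{2\lambda(V-1)}\left[e^{2k}(d\rho^2+dz^2)+\rho^2d\phi^2\right],
\end{equation}
where
\begin{equation}\label{dk}
dk=\lambda^2\rho\left[(V_\rho^2-V_z^2)\,d\rho+2V_\rho V_z\,dz\right].
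\end{equation}
The right side of \eqref{dk} is closed, vanishes along the axis, and is $O(r^{-3})$ at infinity. We can therefore take $k=0$ on both halves of the axis. Then \eqref{metric} is Weyl's metric in the canonical coordinates $e^{-\lambda}(\rho,z)$, and it satisfies all the vacuum equations \cite{Weyl,Exact}. It is regular on the axis and asymptotically flat, with mass
\begin{equation}\label{mass}
m=\lambda e^{-\lambda}C(\Omega).
\end{equation}
In Appendix~\ref{appA} we prove that every exterior has this form globally, with $z$ strictly decreasing along the boundary meridian. It remains to find $\Omega$.

Let $l$ be Euclidean arc length on the meridian of $\partial\Omega$, and let $n=(\sin\alpha,\cos\alpha)$ be the outer normal. On the meridian we have $(d\rho,dz)=(\cos\alpha,-\sin\alpha)\,dl$ and $\nabla V=-|\nabla V|n$, so that \eqref{dk} gives
\begin{equation}\label{dkb}
dk=-\lambda^2\rho|\nabla V|^2d\rho .
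\end{equation}
The metric induced by \eqref{metric} on the boundary is $e^{2k}dl^2+\rho^2d\phi^2$. Put $f=-k$ there. The boundary is isometric to $\Sigma$ exactly when $\rho=R(\sigma)$ and $dl=e^fd\sigma$, that is, when
\begin{equation}\label{curve}
\rho=R(\sigma),\qquad -\frac{dz}{d\sigma}=w:=\sqrt{e^{2f}-\cos^2\chi},\qquad \cos\alpha=e^{-f}\cos\chi .
\end{equation}
A function $f\geq0$ defines a body $\Omega_f$ through \eqref{curve}. We place its equator in the plane $z=0$, and do the same for $\Omega_0$. By \eqref{dkb}, the whole problem is now the equation
\begin{equation}\label{fix}
f=Tf,\qquad (Tf)(\sigma)=\lambda^2\int_0^\sigma RR'\,|\nabla V|^2\,d\sigma,
\end{equation}
in which $V$ is the potential of $\Omega_f$ and its gradient is evaluated on the meridian.

\section{Solution of the field equations}\label{sec3}

We need three facts about a convex body $\Omega$ with support function $h$. Below, $dS$ is the Euclidean area element and support functions are evaluated at the normal $n$. The first fact is Poincar\'e's formula \cite{Jerison},
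\begin{equation}\label{poin}
4\pi C(\Omega)=\int_{\partial\Omega}h\,|\nabla V|^2dS .
\end{equation}
The second is Borell's inequality $C(\Omega+t\tilde\Omega)\ge C(\Omega)+tC(\tilde\Omega)$ for convex bodies and $t\ge0$ \cite{Borell}. Differentiating it at $t=0$ by Hadamard's formula \cite{Jerison} gives
\begin{equation}\label{mink}
4\pi C(\tilde\Omega)\le\int_{\partial\Omega}\tilde h\,|\nabla V|^2dS .
\end{equation}
The third applies when $\Omega$ lies between concentric balls of radii $r_1<r_2$. There are then $\delta>0$ and $K$, depending only on $r_1$ and $r_2$, such that
\begin{equation}\label{dahl}
\int_{\partial\Omega}|\nabla V|^{2+\delta}dS\le K .
\end{equation}
This is Dahlberg's estimate for the Poisson kernel of a Lipschitz domain \cite{Dahlberg,Jerison}. It applies because inversion maps the exterior of $\Omega$ to such a domain, and the Kelvin transform of $1-V$ is its Green function. In what follows, $K$ denotes various positive constants.

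\subsection{Existence of the function $f$}\label{sec31}

Put $F_0=1+2a/L_0$. Let $\mathcal K_0$ be the set of continuous functions on $[0,\ell]$ that vanish at both ends, are non-decreasing on $[0,\sigma_*]$, are non-increasing on $[\sigma_*,\ell]$, and satisfy $f\le\lambda^2F_0$.

For $f\in\mathcal K_0$ the function $e^{-f}\cos\chi$ is strictly decreasing, so $\Omega_f$ is convex. Since $\sin\chi\le w\le e^{\lambda^2F_0}$, the body $\Omega_f$ contains $\Omega_0$ and lies in a fixed ball. Hence \eqref{dahl} holds with the same $\delta$ and $K$ for all $f\in\mathcal K_0$.

Put $\beta=\delta/(2+\delta)$ and $\gamma=\beta/2$. Let $\mathcal K$ consist of those $f\in\mathcal K_0$ with
\[
|f(\sigma_1)-f(\sigma_2)|\le K_1|\sigma_1-\sigma_2|^\beta,
\]
where $K_1$ is chosen below. This is a non-empty compact convex subset of $C[0,\ell]$. For $f\in\mathcal K$ the angle $\alpha$ is H\"older continuous with exponent $\gamma$, so the boundaries $\partial\Omega_f$ are uniformly of class $C^{1,\gamma}$. The gradients $\nabla V$ are then uniformly of class $C^\gamma$ up to the boundary \cite[\S8.11]{GT}. We show that $T$ maps $\mathcal K$ continuously into itself.

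\medskip\noindent\textbf{(a) Monotonicity and end values.}
The derivative of $Tf$ has the sign of $R'$. Also $Tf(\ell)=0$, by \eqref{dkb} and because $k=0$ on both halves of the axis. Hence the maximum of $Tf$ is $\lambda^2F$, where
\[
F=\int_0^{\sigma_*}R\,|R'|\,|\nabla V|^2d\sigma=\int_{\sigma_*}^{\ell}R\,|R'|\,|\nabla V|^2d\sigma .
\]

\noindent\textbf{(b) Bound on the maximum.}
Let the poles of $\Omega_f$ be at $z=L_+$ and $z=-L_-$, and put $L=L_++L_-\ge L_0$. On the upper and lower halves we have $h\ge L_\pm|\cos\alpha|$ respectively. Therefore \eqref{poin} gives
\[
2C=\int h\,\rho\,|\nabla V|^2dl\ge (L_++L_-)F=LF .
\]
The body lies in a ball of radius $a+L/2$, so $C\le a+L/2$. It follows that $F\le1+2a/L\le F_0$, whatever the value of $\lambda$.

\medskip\noindent\textbf{(c) H\"older bound.}
The band of $\partial\Omega_f$ between $\sigma_1$ and $\sigma_2$ has area at most $2\pi ae^{\lambda^2F_0}|\sigma_1-\sigma_2|$. By H\"older's inequality and \eqref{dahl},
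\[
|Tf(\sigma_1)-Tf(\sigma_2)|\le\frac{\lambda^2}{2\pi}\int_{\rm band}|\nabla V|^2dS\le K_1|\sigma_1-\sigma_2|^\beta .
\]
This constant depends only on $\Sigma$ and on an upper bound for $\lambda$. We use it in the definition of $\mathcal K$.

\medskip\noindent\textbf{(d) Continuity.}
If $f_j\to f$ in $\mathcal K$, the meridians converge uniformly. Comparison with dilates of $\Omega_f$ shows that the potentials converge uniformly. Their gradients then converge locally outside $\Omega_f$, and the uniform $C^\gamma$ bound gives uniform convergence of the gradients along the meridians. Hence $Tf_j\to Tf$.

\medskip
By Schauder's fixed point theorem, \eqref{fix} has a solution in $\mathcal K$. Appendix~\ref{appB} shows that $\partial\Omega_f$ is smooth and has positive Gauss curvature. Thus \eqref{metric} is an exterior for $(\Sigma,\lambda)$.

\subsection{Uniqueness of the body $\Omega$}\label{sec32}

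Let $\mathcal C$ be the class of smooth bodies of revolution with positive Gauss curvature and equatorial radius $a$, taken up to translation along the axis. We parametrize the meridian of any such body by $\rho=R(\sigma)$, with the upper half corresponding to $\sigma\le\sigma_*$. Then $w=-dz/d\sigma=|\cos\chi\tan\alpha|$. This function is bounded, because $\rho$ has a non-degenerate maximum on both meridians. Define
\begin{equation}\label{J}
J(\Omega)=\int_0^\ell\Lambda\,d\sigma-2\lambda^2C(\Omega),\qquad
\Lambda=\frac12\int_0^{w(\sigma)}\ln\left(t^2+\cos^2\chi(\sigma)\right)dt .
\end{equation}

\begin{lemma}\label{lem1}
If $\Omega\in\mathcal C$ satisfies \eqref{curve} and \eqref{fix}, then $J(\tilde\Omega)>J(\Omega)$ for every other $\tilde\Omega\in\mathcal C$.
\end{lemma}

\begin{proof}
Label the two halves of the meridian by $\pm$. On each half, regard $B_\pm=-\ln|\cos\chi|$ as a function of the radius $r=R\in[0,a)$. It is strictly increasing, because $\Sigma$ has positive curvature. For a body in $\mathcal C$, let $r_\pm(p)$ be the radius at which the slope $|\tan\alpha|$ equals $p$.

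Substitute $t=p|\cos\chi|$ and $dr=|\cos\chi|\,d\sigma$ in \eqref{J}. The double integral converges absolutely, and exchanging the order gives
\begin{equation}\label{dual}
\int_0^\ell\Lambda\,d\sigma=\sum_\pm\int_0^\infty dp\int_{r_\pm(p)}^a\left[\tfrac12\ln(1+p^2)-B_\pm(r)\right]dr .
\end{equation}
For the solution $\Omega$, the last equation of \eqref{curve} reads $\frac12\ln(1+p^2)-B_\pm(r_\pm(p))=f$. So when $\Omega$ is replaced by $\tilde\Omega$, the inner integral in \eqref{dual} increases by
\[
f\,(r_\pm-\tilde r_\pm)+\int_{\tilde r_\pm}^{r_\pm}\left[B_\pm(r_\pm)-B_\pm(r)\right]dr .
\]
The last term is positive unless $\tilde r_\pm(p)=r_\pm(p)$. The functions $r_\pm$ determine the body. Hence, for $\tilde\Omega\neq\Omega$,
\begin{equation}\label{step}
\int_0^\ell(\tilde\Lambda-\Lambda)\,d\sigma>\int_0^\pi f\,\frac{\rho-\tilde\rho}{\cos^2\alpha}\,d\alpha ,
\end{equation}
where $f$, $\rho$ and $\tilde\rho$ are now functions of the normal angle.

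The support function $h=\rho\sin\alpha+z\cos\alpha$ satisfies
\[
\frac{d}{d\alpha}\left(\frac{h}{\cos\alpha}\right)=\frac{\rho}{\cos^2\alpha}.
\]
Both $h$ and $\tilde h$ equal $a$ at $\alpha=\pi/2$, so $(\tilde h-h)/\cos\alpha$ is smooth on $[0,\pi]$. Also $f$ vanishes at both poles, and $df=\lambda^2\rho|\nabla V|^2\cos\alpha\,dl$ by \eqref{fix}. Integration by parts turns the right side of \eqref{step} into
\[
\int\frac{\tilde h-h}{\cos\alpha}\,df=\frac{\lambda^2}{2\pi}\int_{\partial\Omega}(\tilde h-h)|\nabla V|^2dS\ge2\lambda^2\left[C(\tilde\Omega)-C(\Omega)\right].
\]
The last step uses \eqref{poin} and \eqref{mink}.
\end{proof}

By Appendix~\ref{appA}, any exterior comes from a smooth solution of \eqref{curve} and \eqref{fix}. By Appendix~\ref{appB}, its body belongs to $\mathcal C$. Lemma~\ref{lem1} allows only one such body. This completes the proof of Theorem~\ref{thm1}.

For $\lambda$ in a bounded interval, the solutions lie in one compact set of the kind used in section~\ref{sec31}, on which $Tf$ is jointly continuous in $(\lambda,f)$. Uniqueness therefore implies that $f$ and $m$ depend continuously on $\lambda$. The capacities stay bounded as $\lambda\to0$, so $m\to0$ by \eqref{mass}.

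\subsection{Solution at large redshift}\label{sec33}

At large $\lambda$ the auxiliary body turns out to be very long. We use the following form of the slender body approximation, which goes back to Maxwell \cite{Maxwell}. It is proved in Appendix~\ref{appC}.

\begin{lemma}\label{lem2}
Consider convex bodies of revolution with equatorial radius $a$, profile $\rho(z)$ and height $L\to\infty$. Uniformly over these bodies,
\begin{equation}\label{slender}
Y:=\frac{L}{2C}=\ln(2L)-1-\frac1L\int\ln\rho\,dz+o(1)=\ln L+O(1).
\end{equation}
Moreover, the normalized equilibrium charge becomes uniformly distributed in $z/L$.
\end{lemma}

Put $r_A=\sqrt{A/4\pi}$. From \eqref{J},
\begin{equation}\label{Lam}
w\ln w-w\le\Lambda\le w\ln w-w+\pi/2 .
\end{equation}
We have $\int w\,d\sigma=L$ and $\int w\ln R\,d\sigma=\int\ln\rho\,dz$. Jensen's inequality gives
\[
\int_0^\ell w\ln\frac wR\,d\sigma\ge L\ln\frac{2\pi L}{A},
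\]
with equality when $w$ is proportional to $R$. Combining this with \eqref{slender} and \eqref{Lam}, we find
\[
J\ge L\left[2\ln\frac{L}{r_A}-2-Y-\frac{\lambda^2}{Y}+o(1)\right]\qquad(L\to\infty).
\]
The error term does not depend on $\lambda$. Writing $L=r_Ae^{\lambda+x}$, we obtain
\begin{equation}\label{low}
J\ge r_Ae^{\lambda+x}\left[2x-2-\frac{(Y-\lambda)^2}{Y}+o(1)\right],\qquad Y=\lambda+x+O(1).
\end{equation}

Now take a trial body with $w=cR$, and choose the constant $c$ so that $x=0$. It belongs to $\mathcal C$, since it is smooth at the poles and
\[
\alpha'=\frac{c\,(R'^2-RR'')}{R'^2+c^2R^2}>0 .
\]
For this body \eqref{low} is an equality, by the equality case of Jensen's inequality and the upper bound in \eqref{Lam}. By Lemma~\ref{lem1}, the true solution therefore satisfies
\begin{equation}\label{up}
J\le-r_Ae^\lambda\left[2+o(1)\right]\qquad(\lambda\to\infty).
\end{equation}

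From now on $L$, $x$ and $Y$ refer to the true solution. Since $\Lambda\ge-1$ and $C\le a+L/2$, we have $J\ge-\ell-\lambda^2(2a+L)$. Then \eqref{up} gives $x\ge-2\ln\lambda-K$. In particular $L\to\infty$, so \eqref{low} applies.

Next, $x$ is bounded above. This is clear when $Y<\lambda$. When $Y\ge\lambda$, we have $(Y-\lambda)^2/Y\le x+K$. The bracket in \eqref{low} is then at least $x-K$, while $J$ is negative.

It follows that $Y=\lambda+O(\ln\lambda)$, so that $(Y-\lambda)^2/Y\to0$. Comparing \eqref{low} with \eqref{up} gives
\[
e^x(x-1)\le-1+o(1).
\]
The left side takes its minimum $-1$ only at $x=0$, and it tends to $0$ as $x\to-\infty$. Hence $x\to0$, and by \eqref{mass},
\begin{equation}
e^{-\lambda}L\to r_A,\qquad m=\frac{\lambda}{Y}\,\frac{e^{-\lambda}L}{2}\to\frac{r_A}{2}=\sqrt{\frac{A}{16\pi}} .
\end{equation}

Finally, centre the body at the origin and pass to the canonical coordinates $e^{-\lambda}(\rho,z)$. The function $\ln N=-\lambda V$ is the Newtonian potential of a mass $m$ distributed like the equilibrium charge. The body shrinks to a segment of the axis of length $r_A$, and by Lemma~\ref{lem2} the mass becomes uniform on it. A uniform rod of mass $r_A/2$ and length $r_A$ is Weyl's representation of the Schwarzschild solution. So $\ln N$ converges with all its derivatives away from the rod. The same follows for $k$ by integrating \eqref{dk} from infinity. This proves Theorem~\ref{thm2}.

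\section{Discussion of results}\label{sec4}

\begin{itemize}
\item \textbf{Schwarzschild limit.}
Let $\Sigma$ be a sphere of radius $a$. By uniqueness, \eqref{metric} is the region $r\ge a$ of the Schwarzschild solution with $m=\frac a2(1-e^{-2\lambda})$. The body $\Omega$ is the prolate spheroid with semi-axes $a$ and $a\cosh\lambda$, whose capacity is $a\sinh\lambda/\lambda$. These values agree with \eqref{mass} and with Theorem~\ref{thm2}.

\item \textbf{Weak fields and the quadrupole moment.}
For $\lambda\le1$ the gradient $\nabla V$ is uniformly bounded, so \eqref{fix} gives $f\le K\lambda^2R^2$. The principal curvature $\sin\chi/R$ is bounded below, and therefore
\begin{equation}\label{weak}
1\le\frac{w}{\sin\chi}\le1+K\lambda^2,\qquad \Omega_0\subset\Omega\subset(1+K\lambda^2)\,\Omega_0 .
\end{equation}
By the maximum principle, $V$ differs from the potential $V_0$ of $\Omega_0$ by $O(\lambda^2)$, uniformly in space.

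For an oblate spheroid, let $u$ be the polar semi-axis of the confocal spheroid through a point. Then $V_0=\arctan(\eta/u)/\arctan(\eta/b)$, which is the potential of Zipoy's oblate solution \cite{Zipoy}. By uniqueness $\Omega$ is symmetric about its equator, so in canonical coordinates $\ln N=-m/r-m_2P_2(\cos\theta)/r^3+\dots$. The relativistic quadrupole moment is $M_2=m_2-m^3/3$. Expanding $V_0$ on the axis, we find
\begin{equation}\label{quad}
m=\frac{\lambda e^{-\lambda}\eta}{\arctan(\eta/b)}+O(\lambda^3),\qquad
M_2=-\tfrac13\,m\eta^2e^{-2\lambda}+O(\lambda^3).
\end{equation}
Thus the quadrupole moment is fixed by the shape and the redshift. Equation \eqref{quad} includes the first relativistic correction to the Newtonian value $-m\eta^2/3$.

\item \textbf{The source and the meaning of $\eta$.}
The flat metric $e^{-2\lambda}dt^2-d\mathbf x^2$ on $\mathbb R\times\Omega_0$ has the same boundary metric as \eqref{metric}. Joining them gives a static thin shell around a cavity with no gravitational field. This is the relativistic counterpart of Newton's homoeoid. The lengths $a$, $b$ and $\eta$ are ordinary Euclidean lengths in the cavity.

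Put $E=\lambda|\nabla V|$. The surface energy density $\varepsilon$ and the surface pressures are (see Appendix~\ref{appD})
\begin{equation}\label{shell}
\begin{gathered}
8\pi P_\sigma=\frac{w-\sin\chi}{R},\qquad
8\pi P_\phi=\frac{RE^2e^{2f}}{w}-\chi'\left(1-\frac{\sin\chi}{w}\right),\\
\varepsilon=\frac{e^fE}{4\pi}-P_\sigma-P_\phi .
\end{gathered}
\end{equation}
By \eqref{weak} the pressures are $O(\lambda^2)$. As $\lambda\to0$, the boundary values of $|\nabla V|$ converge uniformly to those of $|\nabla V_0|$, which are positive. Hence $\varepsilon\ge\lambda/K$ for small $\lambda$. So for every shape the dominant energy condition holds at small redshift. At large redshift it fails even for a sphere.

\item \textbf{The mass as a parameter.}
By Theorem~\ref{thm2}, every $\Sigma$ has an exterior of each mass $0<m<\sqrt{A/16\pi}$. However, the mass need not determine the exterior. Since $\Omega\supset\Omega_0$, we have
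\begin{equation}
m(\lambda)\ge\lambda e^{-\lambda}C(\Omega_0)\qquad\text{for all }\lambda .
\end{equation}
For the prolate spheroid with $b=50a$, the capacity is $C(\Omega_0)=\sqrt{2499}\,a/\arcosh50>10.8a$, so $m(1)>3.9a$. On the other hand $A\le4\pi ab$, so $m(\infty)<3.6a$. Each mass between $3.6a$ and $3.9a$ therefore occurs for at least two redshifts.

\item \textbf{Singularities and horizons.}
The exterior is smooth and has $N\ge e^{-\lambda}$, so it contains neither a singularity nor a horizon, whatever the ratio $m/\eta$. The limit in Theorem~\ref{thm2} is consistent with Israel's uniqueness theorem \cite{Israel67}. The boundary stays non-spherical, but the shell has no regular limit, since $\int w\,d\sigma=L\to\infty$ makes $P_\sigma$ unbounded. The limiting mass is the one approached by the non-static initial data with non-spherical horizons of Mantoulidis and Schoen \cite{MS}.

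\item \textbf{Comparison with existing solutions.}
The line element of \cite{BS} has $g_{00}=e^{2\nu}=\Delta/(u^2+\eta^2)$, where $\Delta=u^2-2mu+\eta^2$. For it, $R_{00}=0$ is equivalent to $\partial_u(\Delta\,\partial_u\nu)=0$. In fact
\[
\partial_u(\Delta\,\partial_u\nu)=\partial_u\frac{m(u^2-\eta^2)}{u^2+\eta^2}=\frac{4m\eta^2u}{(u^2+\eta^2)^2}.
\]
So it is not a vacuum solution unless $m\eta=0$, in agreement with \cite{GP}.

The shells that generate the $q$-metric are exact, but their shapes are restricted. The flattest of them has an equatorial diameter about twice the polar one \cite{Lima}. Theorem~\ref{thm1} allows every axis ratio at every redshift. Unlike the local theorems \cite{Miao,AH1,AH2,AAEH}, which concern different boundary data, it needs no nearby known solution. Its uniqueness statement holds among all axially symmetric exteriors.
\end{itemize}

\section{Conclusion}\label{sec5}

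The intrinsic geometry and the redshift of a positively curved equipotential surface of revolution can be chosen freely. Together they determine one static, axially symmetric vacuum exterior. For a spheroid this gives a line element labelled by the two semi-axes and the redshift. At fixed shape, the family joins the Newtonian homoeoid to the Schwarzschild black hole whose horizon has the same area.

For a non-spherical surface the line element is given by the minimizer of \eqref{J}, and we have no closed formula for it. Axial symmetry is an assumption in both the existence and the uniqueness statement. Triaxial ellipsoids and the stability of the shells remain open.

\appendix

\section{Global canonical coordinates}\label{appA}

Take any exterior, and put $U=\ln N$ and $\hat g=e^{2\lambda}N^2g$. The field equations are $\mathrm{Ric}(\hat g)=2\,dU\otimes dU$ and $\hat\Delta U=0$. The boundary is isometric to $\Sigma$ in $\hat g$ as well.

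Let $\mathrm{II}$ and $H$ be its second fundamental form and mean curvature in $\hat g$, for the normal $n$ pointing into $M$. Since $U$ is constant on $\partial M$, the ambient sectional curvature of its tangent planes is $-|\nabla U|^2$. The Gauss equation gives
\[
\det\mathrm{II}=K_\Sigma+|\nabla U|^2>0,
\]
where $K_\Sigma$ is the Gauss curvature. By Bochner's formula $|\nabla U|^2$ is subharmonic. It tends to zero at infinity, so its maximum is attained on $\partial M$. At that point $0\ge\partial_n|\nabla U|=-H|\nabla U|$. Hence $\mathrm{II}$ is positive definite there, and so everywhere on $\partial M$.

Let $\rho$ be the $\hat g$-length of $\partial_\phi$. The principal curvature along the parallels is $\partial_n\rho/\rho$. Thus $\partial_n\rho>0$ on the boundary away from the poles.

As usual in vacuum with a regular axis, the planes orthogonal to $\partial_\phi$ are integrable, and $\rho$ is harmonic on their integral surfaces \cite{Exact}. Two opposite meridian surfaces join along the axis into a smooth annulus. Its end is asymptotically flat, so it is conformal to $\{|\zeta|\ge1\}$. We may take the axis to be real and the north pole to be $\zeta=1$.

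On the upper half, let $z$ be the conjugate function that makes $W=z+i\rho$ holomorphic. As $W$ is real on the axis, it extends by reflection to $W=\sum c_j\zeta^j$ with real coefficients. We have $\operatorname{Im}W>0$ on the upper half, and $|\sin j\vartheta|\le j\sin\vartheta$ for $0\le\vartheta\le\pi$. Comparing the Fourier coefficients on $|\zeta|=r$ gives
\[
|c_jr^j-c_{-j}r^{-j}|\le j\,(c_1r-c_{-1}r^{-1}).
\]
Hence $c_j=0$ for $j\ge2$. Also $c_1\ne0$, because $\rho$ is unbounded.

By the Cauchy--Riemann equations and $\partial_n\rho>0$, the function $z$ strictly decreases along the upper unit semicircle. So $W$ maps the unit circle onto a positively oriented Jordan curve. By the argument principle, $W$ takes every value outside this curve exactly once, and no value inside it. Since $W$ is an open map, it is a conformal bijection onto the outside of the curve. Its derivative does not vanish on the unit circle, because $\partial_n\rho>0$ away from the poles and $|\nabla\rho|=1$ on the axis.

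Thus $\hat g=e^{2k}(d\rho^2+dz^2)+\rho^2d\phi^2$ outside a smooth body $\Omega$, with $k=0$ on the axis. The function $U$ is harmonic in the auxiliary Euclidean space, so $U=-\lambda V$. The remaining field equations are \eqref{dk}.

\section{Smoothness and curvature of $\partial\Omega$}\label{appB}

Let $f$ solve \eqref{fix}. Suppose that $\partial\Omega$ is of class $C^{j+1,\gamma}$ for some $j\ge0$, and that $z(\sigma)$ is of that class away from the poles. This holds for $j=0$ by section~\ref{sec31}. Then $\nabla V$ is of class $C^{j,\gamma}$ up to the boundary \cite{GT}.

Away from the poles, \eqref{fix} gives $f\in C^{j+1,\gamma}$. Since $w>0$ there, \eqref{curve} gives $z\in C^{j+2,\gamma}$.

Near the north pole, write the surface as a graph $z=-\psi(\xi)$ over $\xi\in\mathbb R^2$, with $|\xi|=\rho$. Then $\psi_\rho=\tan\alpha$. The same coordinate $\xi$ is a smooth coordinate on $\Sigma$. Since $\Sigma$ has positive curvature, the functions $\sec^2\chi$, $\rho^{-2}\tan^2\chi$ and $\rho^{-1}\partial_\rho\ln\sec\chi$ are smooth and positive in $\xi$. By \eqref{fix},
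\[
\frac{f}{\rho^2}=\lambda^2\int_0^1t\,|\nabla V|^2(t\xi)\,dt
\]
is of class $C^{j,\gamma}$. Therefore
\[
Q:=\frac{\tan^2\alpha}{\rho^2}=\frac{\tan^2\chi}{\rho^2}+\sec^2\chi\,\frac{e^{2f}-1}{\rho^2}
\]
is positive and of class $C^{j,\gamma}$. Differentiating $\sec\alpha=e^f\sec\chi$ gives
\begin{equation}\label{pole}
\frac{\psi_\rho}{\rho}=\sqrt Q,\qquad
\psi_{\rho\rho}=\frac{1+\rho^2Q}{\sqrt Q}\left(\lambda^2|\nabla V|^2+\frac1\rho\,\partial_\rho\ln\sec\chi\right).
\end{equation}
The sum of these two expressions is the Laplacian of $\psi$, which is thus of class $C^{j,\gamma}$. This holds weakly across the origin because $\psi\in C^1$. Schauder's estimates give $\psi\in C^{j+2,\gamma}$. The south pole is treated in the same way. By induction $\partial\Omega$ is smooth, and hence so is \eqref{metric} up to the boundary.

Equation \eqref{pole} shows that the curvature is positive at the poles. Elsewhere $\sin\alpha/\rho>0$, and \eqref{curve} and \eqref{fix} give
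\begin{equation}\label{alpha}
\alpha'=\frac{\chi'\sin\chi+\lambda^2R\,|\nabla V|^2\cos^2\chi}{w}>0 .
\end{equation}
Hence $\Omega\in\mathcal C$.

\section{Capacity of a slender convex body}\label{appC}

We prove Lemma~\ref{lem2} along an arbitrary sequence of bodies occupying $0\le z\le L$, with $L\to\infty$. Put $y=z/L$ and $d=\min(y,1-y)$. Concavity of the profile gives $ad\le\rho\le a$. In particular, $L^{-1}\int\ln\rho\,dz$ is bounded.

A prolate spheroid with semi-axes $c_1>c_2$ has capacity $\sqrt{c_1^2-c_2^2}/\arcosh(c_1/c_2)$. Comparison with inscribed and circumscribed spheroids shows that a cylinder of fixed radius and length $X\to\infty$ has capacity $(1+o(1))X/(2\ln X)$. For each fixed $t\in(0,1/2)$, our body contains a cylinder of radius $at$ and length $(1-2t)L$. It also lies in a cylinder of radius $a$ and length $L$. Hence $C=(1+o(1))L/(2\ln L)$.

Let $\mu$ be the equilibrium charge with total charge $1$. Its potential is $1/C$ on the body and at most $1/C$ everywhere. Consequently $C\mu(S)$ is at most the capacity of $S$, for each compact set $S$. Applying this to slices of the body gives, for each fixed interval $I$ and with $t_0=L^{-1/2}$,
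\begin{equation}\label{charge}
\limsup\mu(y\in I)\le|I|,\qquad \mu(d\le t)\le Kt\quad(t_0\le t\le\tfrac12).
\end{equation}
As the total charge is $1$, the first inequality forces the distribution of $y$ to converge weakly to the uniform one.

The axial segment with unit line density has potential
\[
\Phi=\arsinh\frac z\rho+\arsinh\frac{L-z}{\rho}.
\]
It lies in the body, so reciprocity gives $\int\Phi\,d\mu=L/C$.

Consider first the part of $\mu$ with $y\le t_0$. At an axial point $z'$, its potential is at most $1/C$. For $z'\ge2t_0L$ it is also at most $Kt_0/(z'-t_0L)$. By reciprocity again, this part contributes at most $2t_0L/C+Kt_0\ln(1/t_0)=o(1)$ to $\int\Phi\,d\mu$. The same holds at the other end.

Where $d>t_0$, both arguments of $\arsinh$ are at least $\sqrt L/a$. There we have, uniformly,
\[
\Phi=2\ln(2L)+\Psi(y)+o(1),\qquad \Psi(y)=\ln\big(y(1-y)\big)-2\ln\rho(Ly).
\]
The functions $\Psi$ satisfy $|\Psi|\le K(1+|\ln d|)$. By concavity of $\rho$, they are uniformly Lipschitz on each compact subinterval of $(0,1)$. Weak convergence controls such a subinterval, and the second inequality of \eqref{charge} controls the ends. Therefore
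\[
\int_{d>t_0}\Psi\,d\mu=\int_0^1\Psi\,dy+o(1)=-2-\frac2L\int\ln\rho\,dz+o(1).
\]
Since $\mu(d>t_0)=1-O(t_0)$, we obtain \eqref{slender}.

\section{Surface stresses}\label{appD}

On the outer side of the shell, the unit normal derivative is $e^f\partial_n$. Equation \eqref{dk} gives $\partial_nk=RE^2\sin\alpha$. The principal curvatures in the spatial metric of \eqref{metric}, and the acceleration of a static observer, are therefore
\[
\kappa_\sigma=\alpha'+RE^2w-e^fE,\qquad \kappa_\phi=\frac wR-e^fE,\qquad \kappa_t=e^f\partial_n\ln N=e^fE .
\]
On the inner side they are $\chi'$, $\sin\chi/R$ and $0$. With brackets denoting the outer value minus the inner one, the junction conditions \cite{Israel66} are
\[
8\pi\varepsilon=-[\kappa_\sigma+\kappa_\phi],\qquad 8\pi P_\sigma=[\kappa_\phi+\kappa_t],\qquad 8\pi P_\phi=[\kappa_\sigma+\kappa_t].
\]
Substituting \eqref{alpha} and using $w^2+\cos^2\chi=e^{2f}$ gives \eqref{shell}.

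\end{document}
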